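# Posterior Contraction under the Effective-Spectra Prior via Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wakayama and Imaizumi studied over-parameterized linear regression with a hierarchical prior on the leading eigenvectors of the sample covariance. They derived posterior contraction from entropy, sieve and prior-mass estimates. We give a short proof that needs none of the three. The negative log-posterior is convex in the coefficients and, separately, in the noise precision, so it suffices to apply a two-line convexity lemma twice. The resulting rate has no logarithmic terms and does not involve the prior on the rank. We recover their baseline and advanced contraction theorems. We also show that their generalized statement is false as printed, and we prove a corrected version that covers sub-Gaussian and log-concave covariates.

## 1. Introduction

### 1.1 Overview

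Let $(y_i,x_i)\in\mathbb R\times\mathbb R^p$, $i\le n$, be i.i.d. with
$$y_i=x_i^\top\theta^*+e_i,\qquad e_i\sim N(0,\sigma_*^2)\ \text{ independent of }x_i .$$
The dimension $p$ is arbitrary and $\theta^*$ need not be sparse. Wakayama and Imaizumi [WI23] use half of the sample to build a truncated Gaussian prior on a principal subspace of random dimension. Their main result says that the posterior contracts, both in predictive risk and for the noise variance, at a rate determined by the spectrum of the covariates.

The usual route to such a result bounds the numerator and denominator of Bayes' formula separately. We estimate neither. A draw from a density proportional to $e^{-F}$ on a convex subset of $\mathbb R^k$, with $F$ convex, minimizes $F$ up to an error of order $k$. A posterior draw is therefore an approximate ridge estimator and can be treated by elementary least-squares algebra. The supports for different ranks are nested, so one comparison point serves every rank, and the posterior weights of the ranks never appear.

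This has three consequences.

(i) The advanced theorem [WI23, Theorem 2] follows exactly as stated. The only tools are convexity and the inequalities of Markov, Chebyshev and Weyl.

(ii) The baseline theorem [WI23, Theorem 1] follows as well. Its printed hypotheses turn out to be incompatible, so we prove it under weaker rate conditions that can be met (Theorem 1 and Remark 1).

(iii) The generalized statement [WI23, Theorem 4] cannot be proved as printed, because it has a counterexample. We prove its claim on the variance in full, and its claim on the coefficients under any one of three additional conditions.

The Gaussian approximation [WI23, Theorem 3] is a separate result and is not considered here.

### 1.2 Related Works

The only earlier proof we know is that of [WI23], which is built on the general theorem of [GGvdV00]. The prior was extended to nonlinear regression in [Wak24]. Tests for Gaussian models with unknown variance are constructed in [Jeo25].

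The closest work in method is [DGP18, Section 4]. It obtains concentration of a log-concave pseudo-posterior by comparing its potential with the value at a reference point, for a fixed design and a fixed temperature. We adapt that idea to an unknown variance and a random rank, where the posterior is not jointly log-concave. Neither our convexity lemma nor its midpoint proof is new: such level-set bounds are standard in convex geometry [KM05, LV07].

The difficulty of passing from the empirical norm to the population norm is discussed in [Ros25]. Under a moment condition we make this passage by the small-ball argument of [KM15], which we write out.

### 1.3 Notation

We write $\|u\|_A^2=u^\top Au$ and $\log_+=\max(\log,0)$. The pseudoinverse of $A$ is $A^\dagger$. "With high probability" (w.h.p.) means with probability tending to one over the data. Inequalities are asserted for all large $n$. The letter $C$ denotes a constant that is independent of $n$ and may change between occurrences.

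## 2. Setup and Prior

### 2.1 Setup

The covariates are centred. Their covariance $\Sigma$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_p\ge0$. The dimension, the law of the covariates and $\theta^*$ may depend on $n$, while $\sigma_*>0$ is fixed.

As in [WI23], the sample $\mathcal D$ is split into halves $\mathcal D_1,\mathcal D_2$ of size $m=n/2$. Let $\hat\Sigma=\sum_j\hat\lambda_j\hat v_j\hat v_j^\top$ be the centred sample covariance of $\mathcal D_1$, with divisor $m$ and decreasing eigenvalues. Put $\beta_j^*=\hat v_j^\top\theta^*$. Let $X\in\mathbb R^{m\times p}$, $y$ and $e=y-X\theta^*$ be the design, response and noise of $\mathcal D_2$.

### 2.2 Prior Design

Fix constants $R\in(0,\infty]$ and $\eta,\xi>0$. Take integers $1\le L\le U<m$, which may depend on $n$. Define
$$S_k=\operatorname{span}\{\hat v_j:j\le k,\ \hat\lambda_j>0\},\qquad K_k=\{\theta\in S_k:\|\theta\|_{\hat\Sigma}\le R\},\qquad q(\theta)=\theta^\top\hat\Sigma^\dagger\theta .$$
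The rank $k$ has a prior $\pi_\kappa$ on $\{L,\dots,U\}$. Given $k$, the vector $\theta$ has density proportional to $e^{-q(\theta)}$ on $K_k$. Independently, $\sigma^2$ has the inverse-Gaussian density proportional to $\sigma^{-3}\exp\{-\xi(\sigma^2-\eta)^2/(2\eta^2\sigma^2)\}$.

This is the prior of [WI23]. The restriction $\hat\lambda_j>0$ only gives it a meaning when an empirical eigenvalue vanishes.

### 2.3 Posterior

The likelihood is formed from $\mathcal D_2$. Set
$$\tau=\sigma^{-2},\qquad N=\frac{m-1}2,\qquad \gamma=\frac{\xi}{2\eta^2},\qquad s(\theta)=\frac{\|y-X\theta\|_2^2+\xi}{2N}.$$
The prior density of $\tau$ is proportional to $\tau^{-1/2}e^{-\xi\tau/2-\gamma/\tau}$. Given $k$, the posterior density of $(\theta,\tau)$ on $K_k\times(0,\infty)$ is therefore proportional to $e^{-F}$, where
$$F(\theta,\tau)=N\{\tau s(\theta)-\log\tau\}+\gamma/\tau+q(\theta).\tag{1}$$
This function is convex in each argument separately.

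We say that $\theta$ *contracts at rate* $a_n$ if $\Pi(\|\theta-\theta^*\|_\Sigma>Ca_n\mid\mathcal D)\to0$ in probability for some constant $C$. For $\sigma^2$ we use the distance $|\sigma^2-\sigma_*^2|$.

## 3. Theoretical Guarantee

Throughout we make the standing assumptions of [WI23]:
$$\|\theta^*\|_\Sigma<R/2,\qquad \varepsilon_n\to0,\qquad n\varepsilon_n^2\to\infty .$$
Let $T_1=\sum_{j>L}\lambda_j>0$ and $T_2=\sum_{j>L}\lambda_j^2$. The variance and bias bounds of [WI23] are
$$V_n=\frac1n\sum_{j\le U}\log_+\frac{n\sqrt{\lambda_jT_2}}{T_1^{3/2}}+\frac{U+\log\{n/(2\varepsilon_n)\}}n+\frac{nT_2}{T_1^2},$$
$$B_n=\frac1n\log\frac1{\pi_\kappa(L)}+\frac{\|\theta^*\|_2^2}n\sum_{j\le L}\frac1{\lambda_j}+\frac{L\log n}n .$$
With the effective ranks written out, the rate condition in [WI23, Theorems 1 and 2] is
$$\frac n{\lambda_L}>\frac{T_1^3}{\lambda_{L+1}T_2},\qquad 4\|\theta^*\|_2^2T_1<\varepsilon_n^2,\qquad \max\{V_n,B_n\}\le\varepsilon_n^2.\tag{2}$$
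All terms of $V_n$ and $B_n$ are nonnegative, so (2) implies the much weaker condition
$$\frac Un+\|\theta^*\|_2^2\Big(\frac1{n\lambda_L}+\lambda_{L+1}\Big)=O(\varepsilon_n^2).\tag{3}$$

### 3.1 Posterior Contraction in the Baseline Case

**Assumption 1.** There is a constant $c_4$ such that $E(x^\top u)^4\le c_4\|u\|_\Sigma^4$ for all $u$.

This holds for sub-Gaussian covariates in the sense of [KL17], that is, when $E\exp(x^\top u)\le\exp(b^2\|u\|_\Sigma^2/2)$ for a constant $b$. It also holds for log-concave covariates.

**Theorem 1.** *Suppose that Assumption 1 holds, $\operatorname{tr}\Sigma$ is bounded and $n\lambda_{L+1}^2\to\infty$. Under (3), and in particular under (2), both $\theta$ and $\sigma^2$ contract at rate $\varepsilon_n$.*

For example, take Gaussian covariates with $\lambda_j=j^{-\alpha}$, $\alpha>1$, and bounded $\|\theta^*\|_2$. Let $L\asymp n^{1/(2\alpha+2)}$ and $U\asymp n^{1/(\alpha+1)}$. The theorem applies with $\varepsilon_n^2=n^{-\alpha/(2\alpha+2)}$ for every $\pi_\kappa$.

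**Remark 1 (the printed baseline theorem).** The hypotheses of [WI23, Theorem 1] are sub-Gaussianity, bounded trace, (2), and $(\operatorname{tr}\Sigma/\lambda_1+1)/(n\lambda_{L+1}^2)\to0$. With sub-Gaussianity in the sense of [KL17], whose inequality that paper invokes, Theorem 1 contains this result.

The definition displayed in [WI23] has $\|u\|_2$ in place of $\|u\|_\Sigma$. The printed statement is true under that reading too, but for a trivial reason. Condition (2) gives $T_1<nT_2/T_1^2\le\varepsilon_n^2$, and hence
$$n\lambda_{L+1}^2\le nT_2\le\varepsilon_n^2T_1^2\le\varepsilon_n^6\to0.\tag{4}$$
So the printed hypotheses cannot hold together. This is why we work under (3). Our proof of Theorem 1 does not use (4).

### 3.2 Posterior Contraction in the Advanced Case

The following is Assumption 3 of [WI23].

**Assumption 2.** The eigenvalue $\lambda_1$ is bounded, and $\|\hat\Sigma-\Sigma\|_{\rm op}\le\lambda_1\rho_n$ w.h.p. for a sequence $\rho_n\to0$.

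**Theorem 2.** *Suppose that Assumption 2 holds with $\rho_n=o(\lambda_{L+1})$. Under (2), both $\theta$ and $\sigma^2$ contract at rate $\varepsilon_n$. If Assumption 1 also holds, then (3) suffices in place of (2).*

The first assertion is [WI23, Theorem 2]. By (4), its hypotheses force $\rho_n=o(n^{-1/2})$, which is very restrictive. The second assertion removes this restriction for sub-Gaussian and log-concave covariates.

## 4. Proof Overview and Discussion

### 4.1 Generalized Statement

Both theorems are special cases of the next one (see Appendix B).

**Theorem 3.** *Let $0\le\delta_n<\lambda_L/3$ satisfy $\|\hat\Sigma-\Sigma\|_{\rm op}\le\delta_n$ w.h.p. Suppose that there are integers $J=J_n\in\{0,\dots,L\}$ and a constant $c_0$ such that, w.h.p.,*
$$\frac Un+\frac1n\sum_{j\le J}\frac{\beta_j^{*2}}{\lambda_j}+\sum_{j>J}(\lambda_j+2\delta_n)\beta_j^{*2}\le c_0\varepsilon_n^2.\tag{5}$$
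*Then, for every $\pi_\kappa$, the variance $\sigma^2$ contracts at rate $\varepsilon_n$, and $\theta$ contracts at rate $(1+\sqrt n\,\delta_n)\varepsilon_n$. The rate for $\theta$ is $\varepsilon_n$ under any one of these conditions:*

- *(a) $\delta_n=O(n^{-1/2})$;*
- *(b) $\lambda_U\ge6\delta_n$;*
- *(c) $E|x^\top u|\ge c_1\|u\|_\Sigma$ for all $u$, with a constant $c_1>0$.*

By Hölder's inequality, Assumption 1 implies (c) with $c_1=c_4^{-1/2}$.

To compare this with [WI23, Theorem 4], take $\lambda\ge0$, possibly depending on $n$, and put
$$h^2=\frac{n^2T_2}{T_1(\lambda+T_1)^2},\qquad \tilde\varepsilon_n^2=\varepsilon_n^2-\sum_{j>L}(\lambda_j+2\lambda_1\rho_n)\beta_j^{*2},$$
$$n\bar V_n=\sum_{j\le U}\log_+(h\sqrt{\lambda_j})+U+\log\frac n{2\varepsilon_n}+h^2T_1,$$
$$n\bar B_n=\log\frac1{\varepsilon_n\pi_\kappa(L)}+\sum_{j\le L}\frac{\beta_j^{*2}}{\lambda_j}+L\log\frac{2L\lambda_1}{\tilde\varepsilon_n}.$$
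That theorem asserts the rate $\varepsilon_n$ for both parameters under Assumption 2 with $\rho_n=o(\lambda_{L+1})$ and
$$h^2/n\ge\mathbf 1\{h^2\varepsilon_n^2\lambda_L\le R^2\},\qquad\tilde\varepsilon_n^2>0,\qquad\max\{\bar V_n,\bar B_n\}\le\varepsilon_n^2.\tag{6}$$

**Corollary 1.** *Suppose that Assumption 2 holds with $\rho_n=o(\lambda_{L+1})$ and that (6) holds w.h.p. Then all conclusions of Theorem 3 hold with $\delta_n=\lambda_1\rho_n$.*

These hypotheses alone do not give the rate $\varepsilon_n$ for $\theta$. Appendix C contains a counterexample.

### 4.2 Proof Overview

Multiplying $\varepsilon_n$ by a constant, we may take $c_0=1$. Write $\varepsilon=\varepsilon_n$, $\delta=\delta_n$ and $t=n\varepsilon^2$. Then $U\le t$, $t\to\infty$ and $t=o(n)$.

The next three propositions hold under the hypotheses of Theorem 3 and are proved in Appendix A. The first supplies the comparison point.

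**Proposition 1.** *W.h.p., the vector $\theta_0=\sum_{j\le J}\beta_j^*\hat v_j$ satisfies*
$$\theta_0\in K_L,\qquad\|\theta_0-\theta^*\|_\Sigma\le\varepsilon,\qquad\|X(\theta_0-\theta^*)\|_2^2+q(\theta_0)\le3t .$$

The second says that a posterior draw does almost as well as $\theta_0$ on the sample. It is the only step that involves the posterior.

**Proposition 2.** *W.h.p., the posterior gives probability at least $1-2e^{-t}$ to the set where*
$$\|X(\theta-\theta^*)\|_2^2+q(\theta)\le Ct\qquad\text{and}\qquad|\sigma^2-\sigma_*^2|\le C\varepsilon .$$

The third passes to the predictive risk. The design controls the directions with large eigenvalues, and $q$ controls the others.

**Proposition 3.** *W.h.p., every $u\in S_U$ satisfies*
$$\|u\|_\Sigma^2\le\frac Cn\|Xu\|_2^2+7\delta^2q(u).$$
*Under (b) or (c), the last term can be omitted.*

**Proof of Theorem 3.** Take $\theta$ in the set of Proposition 2 and let $u=\theta-\theta_0\in S_U$. The map $u\mapsto\|Xu\|_2^2+q(u)$ is a squared seminorm, so Propositions 1 and 2 give $\|Xu\|_2^2+q(u)\le Ct$. Proposition 3 gives $\|u\|_\Sigma^2\le C(1+n\delta^2)\varepsilon^2$, without the term $n\delta^2$ under (b) or (c). Finally, $\|\theta-\theta^*\|_\Sigma\le\|u\|_\Sigma+\varepsilon$. ∎

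### 4.3 Connection to the Original Argument

The proof in [WI23] covers a sieve using Sudakov minoration and a covering theorem for ellipsoids. It bounds the prior mass outside the sieve with the Gaussian correlation inequality, and it bounds the prior mass of a Kullback–Leibler neighbourhood from below. It then invokes [GGvdV00, Theorem 2.1]. Proposition 2 replaces all four steps.

The theorem of [GGvdV00] concerns distances for which suitable tests exist, such as the Hellinger distance. Such tests need not exist for $\|\cdot\|_\Sigma$ under Assumption 2, because a direction can contribute to the predictive risk and yet be absent from $\mathcal D_2$. Proposition 3 supplies the passage to $\|\cdot\|_\Sigma$, and the counterexample uses exactly such a direction.

## 5. Conclusion

Contraction under the effective-spectra prior rests on two facts: the supports are nested convex sets, and both full conditional distributions are log-concave. The rate (5) consists of a dimension term, a shrinkage term and a truncation term. Any further condition on the covariates serves only to convert in-sample error into predictive risk.

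## Appendix A. Proofs of Propositions 1–3

### A.1 A Convexity Lemma

**Lemma 1.** *Let $G$ be a convex function on a convex set $K\subset\mathbb R^d$, and let $\mu$ be a probability measure on $K$ with density proportional to $e^{-G}$. For all $z_0\in K$ and $t\ge d$,*
$$\mu\{z:G(z)>G(z_0)+4t\}\le e^{-t}.$$

*Proof.* Call this set $A$. For $z\in A$, convexity gives $G(\frac{z+z_0}2)\le G(z)-2t$. The map $z\mapsto\frac{z+z_0}2$ sends $K$ into itself and has Jacobian $2^{-d}$. Therefore
$$\int_Ae^{-G}\le e^{-2t}\int_Ke^{-G((z+z_0)/2)}\,dz\le2^de^{-2t}\int_Ke^{-G}.\qquad∎$$

### A.2 Proofs of the Propositions

Let $\bar x_2$ be the mean of the covariates in $\mathcal D_2$. The matrix $\hat\Sigma_2=X^\top X/m-\bar x_2\bar x_2^\top$ has the same law as $\hat\Sigma$. We may therefore work on the event
$$\|\hat\Sigma-\Sigma\|_{\rm op}\le\delta,\qquad\|\hat\Sigma_2-\hat\Sigma\|_{\rm op}\le2\delta,\qquad\max_j|\hat\lambda_j-\lambda_j|\le\delta,\tag{7}$$
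which holds w.h.p. The last bound is Weyl's inequality.

**Proof of Proposition 1.** Let $v=\theta^*-\theta_0=\sum_{j>J}\beta_j^*\hat v_j$. By (5) and (7),
$$\|v\|_\Sigma^2\le\sum_{j>J}(\lambda_j+2\delta)\beta_j^{*2}\le\varepsilon^2,\qquad\|v\|_{\hat\Sigma_2}^2\le\sum_{j>J}(\lambda_j+3\delta)\beta_j^{*2}\le\tfrac32\varepsilon^2 .$$
Since $E[(\bar x_2^\top v)^2\mid\mathcal D_1]=\|v\|_\Sigma^2/m$, Markov's inequality gives $(\bar x_2^\top v)^2\le\varepsilon^2$ w.h.p. Hence $\|Xv\|_2^2\le\frac52m\varepsilon^2=\frac54t$.

For $j\le L$ we have $\hat\lambda_j\ge\frac23\lambda_j\ge2\delta$. The first inequality and (5) give $q(\theta_0)\le\frac32t$. The second gives
$$\|\theta_0\|_\Sigma^2\ge\sum_{j\le J}(\hat\lambda_j-\delta)\beta_j^{*2}\ge\tfrac12\|\theta_0\|_{\hat\Sigma}^2 .$$
Thus $\|\theta_0\|_{\hat\Sigma}\le\sqrt2(R/2+\varepsilon)\le R$, and $\theta_0\in K_L$. ∎

**Proof of Proposition 2.** Write $s_*=s(\theta^*)$ and $s_0=s(\theta_0)$.

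*Step (i): Bound the noise.* Let $P$ be the orthogonal projection onto $X(S_U+\mathbb R\theta^*)$. It is independent of $e$ and has rank at most $U+1\le2t$. Chebyshev's inequality for chi-squared variables shows that, w.h.p.,
$$\|Pe\|_2^2\le3\sigma_*^2t,\qquad|s_*-\sigma_*^2|\le C\varepsilon .$$
Fix data for which these bounds and Proposition 1 hold.

For $\theta\in S_U$ and $w=X(\theta-\theta^*)$, we have $2N\{s(\theta)-s_*\}=\|w\|_2^2-2w^\top Pe$. Since $2|w^\top Pe|\le\frac12\|w\|_2^2+2\|Pe\|_2^2$,
$$\tfrac12\|w\|_2^2-Ct\le2N\{s(\theta)-s_*\}\le\tfrac32\|w\|_2^2+Ct.\tag{8}$$
In particular, $s_0\le s_*+C\varepsilon^2$, and $s(\theta)\ge s_*-C\varepsilon^2$ on $S_U$.

*Step (ii): Apply Lemma 1 twice.* Draw $(k,\theta,\tau)$ from the posterior and write $s=s(\theta)$.

First apply the lemma to $\theta$ given $(k,\tau)$, with comparison point $\theta_0\in K_L\subset K_k$. Outside a set of posterior probability at most $e^{-t}$, formula (1) gives
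$$N(s-s_0)/\sigma^2+q(\theta)\le q(\theta_0)+4t\le7t.\tag{9}$$
Next apply it to $\tau$ given $(k,\theta)$, with comparison point $1/s$. By (1),
$$F(\theta,\tau)-F(\theta,1/s)=N\{\tau s-1-\log(\tau s)\}+\gamma(\sigma^2-s).$$
The bound $\log z\le2(\sqrt z-1)$ gives $z-1-\log z\ge(\sqrt z-1)^2$. So, outside another set of posterior probability at most $e^{-t}$,
$$N\big(\sqrt{s/\sigma^2}-1\big)^2+\gamma(\sigma^2-s)\le4t.\tag{10}$$

*Step (iii): Solve the two inequalities.* If $\sigma^2>2s$, the left side of (10) exceeds $N(1-2^{-1/2})^2$. This is impossible because $t=o(N)$. Hence $\sigma^2\le2s$, and (9) gives $s-s_0\le C\varepsilon^2s$. Therefore
$$s\le\frac{s_0}{1-C\varepsilon^2}\le s_*+C\varepsilon^2 .$$
With Step (i), this yields $\|X(\theta-\theta^*)\|_2^2\le Ct$ and $|s-\sigma_*^2|\le C\varepsilon$.

Now (10) gives $(\sqrt{s/\sigma^2}-1)^2\le(4t+\gamma s)/N\le C\varepsilon^2$, so $|\sigma^2-\sigma_*^2|\le C\varepsilon$. Finally, $s_0-s\le C\varepsilon^2$ by Step (i), and (9) gives $q(\theta)\le7t+N(s_0-s)/\sigma^2\le Ct$. ∎

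**Proof of Proposition 3.** Write $u=\sum_ju_j\hat v_j$, where the sum is over $j\le U$ with $\hat\lambda_j>0$. By (7),
$$\|u\|_\Sigma^2\le\sum_j(\hat\lambda_j+\delta)u_j^2,\qquad\frac1m\|Xu\|_2^2\ge\|u\|_{\hat\Sigma_2}^2\ge\sum_j(\hat\lambda_j-2\delta)u_j^2 .$$
Since $z(5\delta-z)\le7\delta^2$ for all real $z$,
$$\|u\|_\Sigma^2-\frac2m\|Xu\|_2^2\le\sum_j(5\delta-\hat\lambda_j)u_j^2\le7\delta^2q(u).$$
This is the general bound. Under (b), every $\hat\lambda_j$ in the sum is at least $5\delta$, so the middle expression is nonpositive.

Under (c), condition on $\mathcal D_1$ and let $B=\{u\in S_U:\|u\|_\Sigma\le1\}$. Almost surely $S_U$ lies in the range of $\Sigma$, so $\|\cdot\|_\Sigma$ is a norm on it. Let $\omega_i$ be independent random signs, and let sums over $i$ run through $\mathcal D_2$. The symmetrization and contraction inequalities [LT91, Lemma 6.3 and Theorem 4.12] give
$$E\sup_{u\in B}\Big|\frac1m\sum_i|x_i^\top u|-E|x^\top u|\Big|\le4E\sup_{u\in B}\Big|\frac1m\sum_i\omega_ix_i^\top u\Big|.$$
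In a $\Sigma$-orthonormal basis of $S_U$, the last supremum is the Euclidean norm of a vector with at most $U$ coordinates, each with second moment $1/m$. The right side is therefore at most $4\sqrt{U/m}\to0$. By Markov's inequality and homogeneity, w.h.p. every $u\in S_U$ satisfies
$$\frac{\|Xu\|_2}{\sqrt m}\ge\frac1m\sum_i|x_i^\top u|\ge\frac{c_1}2\|u\|_\Sigma.\qquad∎$$

## Appendix B. Proofs of Theorems 1 and 2 and Corollary 1

Since $\sum_j\beta_j^{*2}=\|\theta^*\|_2^2$, condition (3) implies (5) with $J=L$ whenever $\delta_n\le\lambda_{L+1}$.

**Proof of Theorem 1.** Assumption 1 and the Cauchy–Schwarz inequality give $E\|x\|_2^4\le c_4(\operatorname{tr}\Sigma)^2$. Bounding the operator norm by the Frobenius norm,
$$E\|\hat\Sigma-\Sigma\|_{\rm op}\le\sqrt{E\|x\|_2^4/m}+\operatorname{tr}\Sigma/m=O(n^{-1/2})=o(\lambda_{L+1}).$$
Apply Theorem 3(c) with $\delta_n=\lambda_{L+1}/4$. ∎

**Proof of Theorem 2.** Take $\delta_n=\lambda_1\rho_n=o(\lambda_{L+1})$. Under (2), inequality (4) gives condition (a). Under Assumption 1, condition (c) holds. In either case Theorem 3 applies. ∎

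**Proof of Corollary 1.** We check (5). Condition (6) bounds both $U/n$ and $\sum_{j>L}(\lambda_j+2\delta_n)\beta_j^{*2}$ by $\varepsilon_n^2$. The last term of $n\bar B_n$ may be negative, but $\log z\le z$ shows that it is at least $-\varepsilon_n/\lambda_1$. Hence
$$\sum_{j\le L}\beta_j^{*2}/\lambda_j\le n\varepsilon_n^2+\varepsilon_n/\lambda_1 .$$
If $n\lambda_1\varepsilon_n\ge1$, the right side is at most $2n\varepsilon_n^2$, and we take $J=L$. Otherwise, multiplying by $\lambda_1^2$ gives $\sum_{j\le L}\lambda_j\beta_j^{*2}\le2/n$. Since $2\delta_n\le\lambda_L$, we can then take $J=0$. ∎

## Appendix C. A Counterexample to the Printed Generalized Statement

Fix $R<\infty$, $\theta^*=0$ and $\sigma_*=1$. Set
$$L=\lceil\log n\rceil,\quad U=L+2,\quad\pi_\kappa(k)\propto e^{k^4},\quad a=n^{-1/10},\quad\varepsilon_n=n^{-1/5},\quad\lambda=n^{3/4}.$$
In dimension $p=n^2$, let $x=(g_1,\dots,g_{L+1},\sqrt a\,\zeta,0,\dots,0)^\top$ have independent coordinates. The $g_j$ are standard normal. The variable $\zeta$ takes each value $\pm\sqrt m$ with probability $1/(2m)$ and is zero otherwise. Thus $\Sigma=\operatorname{diag}(1,\dots,1,a,0,\dots,0)$.

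**Proposition 4.** *This model satisfies (6) and Assumption 2 with $\rho_n=o(\lambda_{L+1})$. Nevertheless, for every constant $M>0$,*
$$\liminf_{n\to\infty}\mathbb P\Big\{\Pi(\|\theta-\theta^*\|_\Sigma>M\varepsilon_n\mid\mathcal D)\ge\tfrac13\Big\}\ge e^{-2}.$$

*Proof.* We discard the zero coordinates and work in $\mathbb R^U$.

*Step (i): Check the hypotheses.* We have $T_1,T_2\in[1,2]$ and $h^2\asymp n^{1/2}$. So $h^2\varepsilon_n^2\lambda_L\to\infty$, and the indicator in (6) vanishes. Also $\tilde\varepsilon_n=\varepsilon_n$, $\bar V_n=O(n^{-1/2})$ and $\bar B_n=O(n^{-1}\log^3n)$. This proves (6).

Let $N_1$ and $N_2$ count the nonzero values of $\zeta$ in $\mathcal D_1$ and $\mathcal D_2$. Consider the sample second-moment matrix of $\Sigma^{-1/2}x$ over $\mathcal D_1$. Its last diagonal entry is $N_1$, and every other entry has variance at most $2/m$. Centring changes it by $O_P(U/m)$. Hence, in operator norm,
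$$\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}=\operatorname{diag}(1,\dots,1,N_1)+O_P(U/\sqrt n).$$
As $EN_1=1$, we get $\|\hat\Sigma-\Sigma\|_{\rm op}=O_P(a)$. Assumption 2 holds with $\rho_n=n^{-1/20}$, while $\lambda_{L+1}=1$.

The event $\{N_1=1,\ N_2=0,\ \frac12\Sigma\preceq\hat\Sigma\preceq2\Sigma\}$ has probability tending to $e^{-2}$. We work on it from now on, discarding events of vanishing probability. There $S_U=\mathbb R^U$, the likelihood does not depend on the last coordinate of $\theta$, and
$$q(\theta)\le2a^{-2}\|\theta\|_\Sigma^2.\tag{11}$$

*Step (ii): The posterior selects $k=U$.* Let $Z_k$ be the marginal likelihood given $k$, divided by the true likelihood. It has mean one given the covariates, so we may assume $Z_L+Z_{L+1}\le n$.

On the box $\{\max_j|\theta_j|\le n^{-2},\ |\sigma^2-1|\le n^{-2}\}$, the log-likelihood ratio is uniformly $o_P(1)$. Indeed, $\|e\|_2^2=O_P(n)$ and $\|X\theta\|_2=O_P(Un^{-3/2})$ there. Given $k=U$, the prior density of $\theta$ on the box is at least $e^{-1}(2\pi)^{-U/2}$, by (11) and $\hat\lambda_1\le2$. Hence $Z_U\ge\exp(-C\log^2n)$. Since $\pi_\kappa(k)/\pi_\kappa(U)\le\exp(-4\log^3n)$ for $k<U$, we obtain $\Pi(k=U\mid\mathcal D)\to1$.

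*Step (iii): Shift along the unobserved direction.* Let $A=\{\theta:\|\theta\|_\Sigma\le M\varepsilon_n\}$. Let $A'$ be its translate by $3M\varepsilon_n/\sqrt a$ in the last coordinate. On $A'$ we have $2M\varepsilon_n\le\|\theta\|_\Sigma\le4M\varepsilon_n$. So $A'$ is disjoint from $A$ and contained in $K_U$, and (11) gives $q\le32M^2n^{-1/5}$ on it.

The translation preserves both the likelihood and Lebesgue measure. Therefore
$$\Pi(A'\mid\mathcal D,k=U)\ge(1-o(1))\,\Pi(A\mid\mathcal D,k=U).$$
With Step (ii), this gives $\Pi(A\mid\mathcal D)\le\frac12+o(1)$. ∎

## References

[DGP18] A. S. Dalalyan, E. Grappin and Q. Paris. On the exponentially weighted aggregate with the Laplace prior. *Annals of Statistics* 46, 2018. arXiv:1611.08483.

[GGvdV00] S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. *Annals of Statistics* 28:500–531, 2000.

[Jeo25] S. Jeong. $L_2$-norm posterior contraction in Gaussian models with unknown variance. arXiv:2506.00401, 2025.

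[KL17] V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23:110–133, 2017.

[KM05] B. Klartag and V. D. Milman. Geometry of log-concave functions and measures. *Geometriae Dedicata* 112:169–182, 2005.

[KM15] V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. *International Mathematics Research Notices*, 2015. arXiv:1312.3580.

[LT91] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[LV07] L. Lovász and S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures & Algorithms* 30:307–358, 2007.

[Ros25] P. Rosa. $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503, 2025.

[Wak24] T. Wakayama. Bayesian inference for consistent predictions in overparameterized nonlinear regression. arXiv:2404.04498, 2024.

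[WI23] T. Wakayama and M. Imaizumi. Bayesian analysis for over-parameterized linear model via effective spectra. arXiv:2305.15754, first posted 2023. Theorem numbers refer to the version with this title.
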